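\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inj}{\operatorname{inj}}

\title{On the Minimum Number of Copies of a Graph\\ at High Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any graph with $m$ edges whose shortest cycle is odd. We prove that in every graph of edge density $p>1-10^{-8}m^{-11}$ the homomorphism density of $H$ is at least $(1-p)^{v(H)}P_H(1/(1-p))$, where $P_H$ is the chromatic polynomial. Equality holds only for balanced complete multipartite graphs. Together with a theorem of Fox and Wei, this determines the minimum density of \emph{every} graph at all edge densities $1-1/r$ with $r$ large. We also find the order of the error between these densities, and show that for large $n$ the Tur\'an graph $T_r(n)$ has strictly fewer copies of $H$ than any other graph of the same order and size.
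\end{abstract}

\section{Introduction}

A graph with many edges contains many copies of any fixed graph $H$. But which graph contains the fewest? At the edge density $p=1-1/r$ there are two natural candidates:
\begin{itemize}
\item[{\bf (i)}] the random graph, in which $H$ has density $p^{e(H)}$;
\item[{\bf (ii)}] the balanced complete $r$-partite graph, in which $H$ has density $P_H(r)/r^{v(H)}$.
\end{itemize}

Sharp results on densities of non-bipartite graphs have mostly been obtained for one graph or one family at a time, and the pentagon is a good illustration. Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} and, independently, Grzesik~\cite{Grz} used flag algebras to find its maximum density in triangle-free graphs, settling a conjecture of Erd\H{o}s. Lidick\'y and Murphy~\cite{LM} did the same for $K_{r+1}$-free graphs. On the maximization side there is now a theorem for all $H$: Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} showed that the Tur\'an graph is optimal among $K_{r+1}$-free graphs once $r\ge 300v(H)^9$, and Zhao, Kang and Wang~\cite{ZKW} made the threshold linear in $v(H)$.

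On the minimization side, {\bf (ii)} is optimal for cliques by the inequalities of Goodman~\cite{Goo} and of Moon and Moser~\cite{MM}. For cliques the minimum is known at all densities, by the work of Razborov~\cite{Raz}, Nikiforov~\cite{Nik} and Reiher~\cite{Rei}. Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} proved that {\bf (ii)} is optimal for the pentagon, and Im, Kim and Yang~\cite{IKY} studied the corresponding bound for longer odd cycles. As for {\bf (i)}, Fox and Wei~\cite{FW}, extending a result of Lov\'asz~\cite{Lov}, showed that it is optimal for $p$ close to $1$ whenever $H$ is a forest or the girth of $H$ is even.

In this paper we treat all the remaining graphs. If the girth of $H$ is odd, then {\bf (ii)} is optimal as soon as $r$ exceeds a fixed polynomial in $e(H)$ (Theorem~\ref{main}). Thus for every $H$ and all large $r$ one of the two candidates is the answer, and the parity of the girth decides which (Corollary~\ref{cor:all}). Our inequality holds for non-integer $r$ as well, and we determine the order of its error there (Corollary~\ref{cor:gap}). In Section~\ref{sec:exact} we derive the exact result for the number of copies in graphs of large order.

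The method is confined to high densities. For cliques and for the pentagon, the results cited above cover a much wider range of $p$, and we obtain nothing new on the questions about triangle-free graphs left open in~\cite{HHKNR}. We also do not find the exact minimum between consecutive densities $1-1/r$.

No flag algebras or computer calculations are used. As in~\cite{Lov,FW,MNNRW,ZKW}, we regard the host graph as a perturbation of a simple one, here the complete graph. The expansion we use is the classical one of Whitney~\cite{Whi} and Penrose~\cite{Pen}; see~\cite{Sok}. The main new step is Lemma~\ref{lem:spectral}, which shows that a single shortest odd cycle of $H$ already detects every deviation from a complete multipartite graph.

\section{Preliminaries}

\subsection{Notation}

All graphs are finite and simple. For a graph $G$ on $n$ vertices, $t(H,G)$ is the probability that a random map $V(H)\to V(G)$ is a homomorphism. The \emph{edge density} of $G$ is $p=2e(G)/n^2$, and $q\df 1-p$. Integrals, norms and inner products refer to the uniform probability measure on $V(G)$. We write $\|x\|_{\mathbb Z}$ for the distance from a real number $x$ to the nearest integer.

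Let $U(x,y)=1$ if $xy\notin E(G)$, and $U(x,y)=0$ otherwise. In particular $U(x,x)=1$. We set
$$
d(x)\df\int U(x,y)\,dy,\qquad t(F,U)\df\int\prod_{ab\in E(F)}U(x_a,x_b),
$$
so that $\int d=q$. A \emph{walk of length $k$} is a sequence $(x_0,\dots,x_k)$ with $U(x_{i-1},x_i)=1$ for all $i$. It is \emph{open} if $U(x_0,x_k)=0$. Let $D_k$ be the measure of the set of open walks of length $k$, and define
$$
\sigma\df\int(d-q)^2,\qquad \beta\df D_2 .
$$
Note that $\beta=0$ exactly when $G$ is complete multipartite, and $\sigma=\beta=0$ exactly when its parts are also of equal size.

For a graph $H$, let $N_\ell$ be the number of its cycles of length $\ell$, and put
$$
\Gamma_H(q)\df q^{v(H)}P_H(1/q).
$$
If $G$ is a balanced complete $r$-partite graph, then $q=1/r$ and $t(H,G)=\Gamma_H(q)$. Isolated vertices of $H$ affect neither $t(H,G)$ nor $\Gamma_H$, so we assume there are none.

\subsection{The forest expansion}

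Order the edges of $H$ linearly. A \emph{broken cycle} is a cycle with its first edge removed. For a forest $F\subseteq E(H)$, let $A(F)$ be the set of edges $e\notin F$ such that $F\cup\{e\}$ contains a cycle whose first edge is $e$. Thus $A(F)\neq\emptyset$ if and only if $F$ contains a broken cycle.

Scan a set $S\subseteq E(H)$ from its last edge to its first, keeping each edge that creates no cycle with those already kept. The result is $F$ if and only if $F\subseteq S\subseteq F\cup A(F)$. Grouping the sets $S$ accordingly gives, for any numbers $u_e$,
\begin{equation}\label{eq:penrose}
\prod_{e\in E(H)}(1-u_e)=\sum_F(-1)^{|F|}\prod_{e\in F}u_e\prod_{e\in A(F)}(1-u_e).
\end{equation}
The same grouping in the formula $\Gamma_H(q)=\sum_S(-1)^{|S|}q^{\operatorname{rank}S}$ gives Whitney's formula
\begin{equation}\label{eq:whitney}
\Gamma_H(q)=\sum_{F:\,A(F)=\emptyset}(-q)^{|F|}.
\end{equation}
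Put $u_{ab}=U(x_a,x_b)$ in \eqref{eq:penrose}, integrate, and subtract \eqref{eq:whitney}. We get
\begin{equation}\label{eq:expansion}
t(H,G)-\Gamma_H(q)=\sum_{A(F)=\emptyset}(-1)^{|F|}\bigl(t(F,U)-q^{|F|}\bigr)+\sum_{A(F)\ne\emptyset}(-1)^{|F|}w(F),
\end{equation}
where
$$
w(F)\df\int\prod_{ab\in F}U(x_a,x_b)\prod_{ab\in A(F)}\bigl(1-U(x_a,x_b)\bigr)\ge0 .
$$

Suppose that $d\le\eta$ everywhere and that $F$ contains a broken cycle coming from a cycle of length $\ell$. We may discard all factors $1-U$ except the one closing this cycle, and integrate out the remaining edges of $F$ leaf by leaf. Hence
\begin{equation}\label{eq:w}
w(F)\le\eta^{|F|-\ell+1}D_{\ell-1}.
\end{equation}

\subsection{Forests and open walks}

\begin{lemma}\label{lem:forest}
If $d\le\eta$ everywhere, then every forest $F$ with $j$ edges satisfies
$$|t(F,U)-q^j|\le\binom j2\eta^{j-2}\sigma .$$
\end{lemma}
\begin{proof}
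For a rooted tree with $i$ edges, let $f(x)$ be its density in $U$ with the root mapped to $x$. Clearly $f\le\eta^i$. We claim that
$$\|f-q^i\|_2\le i\eta^{i-1}\sqrt\sigma .$$
This is trivial for $i=0$. If the root has degree one, then $f=Uf_1$, where $f_1$ belongs to a tree with $i-1$ edges. In this case $f-q^i=U(f_1-q^{i-1})+q^{i-1}(d-q)$, and the operator $U$ has norm at most $\eta$. Otherwise $f=f_1f_2$ for two smaller trees with $i_1+i_2=i$ edges, and $f-q^i=f_2(f_1-q^{i_1})+q^{i_1}(f_2-q^{i_2})$. In both cases the claim follows by induction.

Now delete a leaf of $F$ to obtain $F'$. Let $f$ belong to the component of $F'$ rooted at the neighbor of this leaf, and let that component have $i$ edges. The other components have joint density at most $\eta^{j-1-i}$. Since $\int(d-q)=0$,
$$
|t(F,U)-q\,t(F',U)|\le\eta^{j-1-i}\left|\int(f-q^i)(d-q)\right|\le(j-1)\eta^{j-2}\sigma .
$$
As $q\le\eta$, the lemma follows by induction on $j$.
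\end{proof}

\begin{lemma}\label{lem:upper}
Let $k\ge2$ and $g\ge3$, and put $Q=(1+1/g)q$ and $X=\{x: d(x)>Q\}$.
\begin{itemize}
\item[(a)] The walks of length two that meet $X$ have measure at most $3(g+1)^2\sigma$.
\item[(b)] If $d\le\eta$ everywhere, then $D_k\le(k-1)\bigl(Q^{k-2}\beta+3(g+1)^2\eta^{k-2}\sigma\bigr)$.
\item[(c)] In every graph, $D_k\le(k-1)\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
The walks with middle vertex in $X$ have measure $\int_Xd^2$. The other walks in (a) have measure at most $2Q\int_Xd\le2\int_Xd^2$. On $X$ we have $d\le(g+1)(d-q)$, which proves (a).

By (a), the walks of length $k$ that meet $X$ have measure at most $3(k-1)(g+1)^2\eta^{k-2}\sigma$. For an open walk avoiding $X$, let $i$ be the least index with $U(x_0,x_i)=0$. Then $2\le i\le k$, and $(x_0,x_{i-1},x_i)$ is an open walk of length two. Given this triple, the choices for the other $k-2$ vertices have measure at most $Q^{k-2}$. Summing over $i$ gives (b). The same argument, applied to all open walks with $1$ in place of $Q$, gives (c).
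\end{proof}

Part (c) and Lemma~\ref{lem:forest} with $\eta=1$, inserted in \eqref{eq:expansion}, show that for all graphs $H$ and $G$,
\begin{equation}\label{eq:crude}
|t(H,G)-\Gamma_H(q)|\le C_H(\sigma+\beta),
\end{equation}
where $C_H$ depends only on $H$.

The next lemma is a converse to Lemma~\ref{lem:upper}(b) for walks of even length. It fails for odd lengths, as one sees when the complement of $G$ is a disjoint union of large complete bipartite graphs.

\begin{lemma}\label{lem:spectral}
For every graph $G$ and every odd $g\ge3$,
\begin{align}
q^{g-3}\beta&\le24D_{g-1}+14g^3q^{g-3}\sigma,\label{eq:lower}\\
q^3\|1/q\|_{\mathbb Z}&\le200(\sigma+\beta).\label{eq:integer}
\end{align}
\end{lemma}
\begin{proof}
Define
$$
\tilde d=\max\{d,(1-1/g)q\},\qquad h=1/\tilde d,\qquad f=\sqrt h,\qquad K(x,y)=f(x)U(x,y)f(y).
$$
Note that $h\le\frac3{2q}$. The kernel $K$ is symmetric and nonnegative, and $K(1/f)=fd\le1/f$. By the Schur test, its eigenvalues $\mu_i$ lie in $[-1,1]$. Put
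$$
S=\sum_i\mu_i^2(1-\mu_i),\qquad R=\langle f,(I-K)f\rangle .
$$

We first bound $R$. We have
$$
R=\int h(1-dh)+\frac12\iint U(x,y)\bigl(h(x)-h(y)\bigr)^2 .
$$
The first integrand vanishes unless $d<(1-1/g)q$, and this happens on a set of measure at most $g^2\sigma/q^2$. The second term is at most
$$
2\int d\,(h-1/q)^2\le 2\int \frac{(\tilde d-q)^2}{\tilde d\,q^2}\le\frac{3\sigma}{q^3}.
$$
Therefore
\begin{equation}\label{eq:R}
R\le\Bigl(\frac32g^2+3\Bigr)\frac{\sigma}{q^3}\le\frac{2g^2\sigma}{q^3}.
\end{equation}

Let $E_k$ be the integral of $h(x_0)\cdots h(x_k)$ over all open walks of length $k$. Then $E_k=\langle f,K^kf\rangle-\tr K^{k+1}$. Since $U$ is $\{0,1\}$-valued, $\langle f,Kf\rangle=\tr K^2$. For $\mu\in[-1,1]$ we have $|\mu-\mu^k|\le(k-1)(1-\mu)$, so expanding $f$ in eigenvectors of $K$ gives
\begin{equation}\label{eq:E}
\Bigl|E_k-\sum_i\mu_i^2\bigl(1-\mu_i^{k-1}\bigr)\Bigr|=\bigl|\langle f,(K-K^k)f\rangle\bigr|\le(k-1)R .
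\end{equation}
As $g-2$ is odd, $1-\mu^{g-2}\ge(1-\mu)/2$ on $[-1,1]$. Hence $E_{g-1}\ge S/2-(g-2)R$, while $E_2\le S+R$. Consequently
$$E_2\le2E_{g-1}+2gR .$$

It remains to remove the weights. We have $E_{g-1}\le\bigl((1-1/g)q\bigr)^{-g}D_{g-1}\le4q^{-g}D_{g-1}$. Outside the set $X$ of Lemma~\ref{lem:upper} we have $\tilde d\le4q/3$, so part (a) of that lemma gives $\beta\le3q^3E_2+3(g+1)^2\sigma$. Combining these bounds with \eqref{eq:R},
$$
\beta\le24q^{3-g}D_{g-1}+12g^3\sigma+3(g+1)^2\sigma\le24q^{3-g}D_{g-1}+14g^3\sigma .
$$
This is \eqref{eq:lower}.

For \eqref{eq:integer}, take $g=3$ above. Then $R\le18\sigma/q^3$ and $S\le E_2+R\le(\frac{27}8\beta+18\sigma)/q^3$. Let $N$ be the number of eigenvalues greater than $1/2$. We have $\mu^2\le2\mu^2(1-\mu)$ for $\mu\le1/2$, and $1-\mu^2\le8\mu^2(1-\mu)$ for $1/2<\mu\le1$. Thus $|\tr K^2-N|\le8S$. On the other hand, $\tr K^2=\int h-R$. Considering $d\ge2q/3$ and $d<2q/3$ separately, we see that
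$$
\Bigl|h-\frac1q+\frac{d-q}{q^2}\Bigr|\le\frac{5(d-q)^2}{q^3},
$$
and so $|\int h-1/q|\le5\sigma/q^3$. Altogether $|1/q-N|\le(27\beta+167\sigma)/q^3$.
\end{proof}

\section{Main results}

Our main theorem bounds $t(H,G)$ from below by the chromatic polynomial of $H$, with a surplus that measures how far $G$ is from a balanced complete multipartite graph.

\begin{theorem}\label{main}
Let $H$ be a graph with $m$ edges whose girth $g$ is odd. If $G$ has edge density $1-q$ with $q<10^{-8}m^{-11}$, then
\begin{equation}\label{eq:main}
t(H,G)\ge\Gamma_H(q)+10^{-6}m^{-7}\bigl(\sigma+q^{g-3}\beta\bigr).
\end{equation}
In particular $t(H,G)\ge\Gamma_H(q)$, with equality if and only if $G$ is a balanced complete multipartite graph.
\end{theorem}
\begin{proof}
Write $v=v(H)$ and $\Gamma=\Gamma_H$. Note that $v\le2m$ and $3\le g\le m$. Put $\eta=1/(100m^3)$, so that $(1+\eta)^m\le1+2m\eta\le2$.

\medskip\noindent
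{\bf Step 1.} We first assume that $d\le\eta$ everywhere, and prove that
\begin{equation}\label{eq:core}
t(H,G)-\Gamma(q)\ge\tfrac1{48}\bigl(\sigma+q^{g-3}\beta\bigr).
\end{equation}
Let $D=D_{g-1}$. We have
\begin{equation}\label{eq:betaD}
q^{g-3}\beta\le24D+\sigma .
\end{equation}
For $g=3$ this holds because $D=\beta$. For $g\ge5$ it follows from \eqref{eq:lower}, since $14g^3q^{g-3}\le14m^3q^2\le1$.

Consider the first sum in \eqref{eq:expansion}. Forests with at most one edge contribute $0$, and so do pairs of disjoint edges. Each path with two edges that is not a broken triangle contributes $\sigma$, and a shortest cycle of $H$ contains at least two such paths. By Lemma~\ref{lem:forest}, the remaining terms add up in absolute value to at most
$$
\sum_{j\ge3}\binom mj\binom j2\eta^{j-2}\sigma=\binom m2\bigl((1+\eta)^{m-2}-1\bigr)\sigma\le m^3\eta\sigma .
$$
So the first sum is at least $1.99\,\sigma$.

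In the second sum, the smallest forests are the $N_g$ broken $g$-cycles. For each of them $A(F)$ is a single edge, so $w(F)=D$. Each enters with a plus sign, because $g-1$ is even. Every other forest in this sum properly contains a broken $g$-cycle or contains a longer broken cycle. By \eqref{eq:w}, the second sum is therefore at least
\begin{equation}\label{eq:second}
(1-2m\eta)N_gD-2\sum_{\ell>g}N_\ell D_{\ell-1}.
\end{equation}

We bound $D_{\ell-1}$ by Lemma~\ref{lem:upper}(b) and treat its two terms separately. For the term with $\sigma$ we use $N_{k+1}\le\binom mk$. Its total contribution to $2\sum_{\ell>g}N_\ell D_{\ell-1}$ is at most
$$
6\sum_{k\ge g}\binom mk(k-1)(g+1)^2\eta^{k-2}\sigma
\le6m^3\eta\sigma\sum_{k\ge3}\frac{(k-1)(k+1)^2}{k!}(m\eta)^{k-3}\le0.36\,\sigma .
$$

For the term with $\beta$ we need a bound on $N_\ell$ that takes the girth into account. Let $s=(g-1)/2$. Two vertices of $H$ are joined by at most one path of length at most $s$. A cycle of length $g+i$ is therefore determined by a sequence of $\lceil(g+i)/s\rceil\le i+3$ of its vertices, and $N_{g+i}\le(2m)^{i+3}$. Since $Q^{g-3}\le3q^{g-3}$, $Q\le2q$ and every cycle has length at most $m$, the contribution is at most
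$$
2\sum_{i\ge1}(2m)^{i+3}\,m\,Q^{g+i-3}\beta\le48m^4q^{g-3}\beta\sum_{i\ge1}(4mq)^i\le240m^5q\cdot q^{g-3}\beta\le\frac{24D+\sigma}{1000}.
$$

As $N_g\ge1$, these estimates give $t(H,G)-\Gamma(q)\ge\sigma+D/2$. By \eqref{eq:betaD}, this implies \eqref{eq:core}.

\medskip\noindent
{\bf Step 2.} Now let $G$ be arbitrary. Put $\varepsilon=\eta/2$ and $Z=\{x:d(x)>\varepsilon\}$. Let $z$ be the measure of $Z$, and let $y=\int_Zd$. Then
$$
\varepsilon z\le y\le z,\qquad z\le q/\varepsilon,\qquad q\le\frac{\varepsilon^3}{12m^2}.
$$
Let $G'=G-Z$, and use primes for its parameters. We have $d'\le\varepsilon/(1-z)\le\eta$. The pairs with $U=1$ that meet $Z$ have measure between $2y-z^2$ and $2y$, so $q-2y\le(1-z)^2q'\le q-2y+z^2$. It follows that
\begin{equation}\label{eq:qq}
0\le2y-z^2-3zq\le q-q'\le2y .
\end{equation}
In particular, Step 1 applies to $G'$.

By \eqref{eq:whitney}, the coefficient of $x$ in $\Gamma(x)$ is $-m$, and that of $x^j$ is at most $\binom mj$ in absolute value. Hence the derivative of $\Gamma$ is at most $-m+2m^2q$ on $[0,q]$, and \eqref{eq:qq} gives
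\begin{equation}\label{eq:gamma}
\Gamma(q')-\Gamma(q)\ge2my-mz(z+3q)-4m^2qz .
\end{equation}

Next we count homomorphisms that send at most one vertex into $Z$. Those that avoid $Z$ have measure $(1-z)^vt(H,G')\ge t(H,G')-vz$. Fix $u\in V(H)$ and $x\in Z$, map $u$ to $x$, and map the other vertices at random. All edges at $u$ go to edges of $G$ with probability $(1-d(x))^{\deg u}$. Some other vertex lands in $Z$ with probability at most $vz$, and some other edge goes to a non-edge with probability at most $mq$. For $0\le a\le1$ we have $(1-a)^k\ge1-ka$, and $(1-a)^k\ge1-ka+a^2$ if $k\ge2$. Since $H$ has a vertex of degree at least two,
$$
\sum_u(1-d(x))^{\deg u}\ge v-2m\,d(x)+\varepsilon^2 .
$$
Integrating over $x\in Z$, we obtain
\begin{equation}\label{eq:tt}
t(H,G)-t(H,G')\ge-2my+\varepsilon^2z-vz(vz+mq).
\end{equation}

When we add \eqref{eq:gamma} and \eqref{eq:tt}, the terms $2my$ cancel. The remaining negative terms add up in absolute value to at most $z(5m^2z+7m^2q)\le6m^2zq/\varepsilon\le\varepsilon^2z/2$. Using \eqref{eq:core} for $G'$, we conclude that
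\begin{equation}\label{eq:almost}
t(H,G)-\Gamma(q)\ge\tfrac1{48}\bigl(\sigma'+(q')^{g-3}\beta'\bigr)+\tfrac12\varepsilon^2z .
\end{equation}

Finally, $|d-d'|\le z$ outside $Z$, and so $\sigma\le\int(d-q')^2\le2\sigma'+3z$. Also $\beta\le\beta'+3z$, and $q^{g-3}-(q')^{g-3}\le2gz$ by \eqref{eq:qq}. Therefore
$$
\sigma+q^{g-3}\beta\le2\bigl(\sigma'+(q')^{g-3}\beta'\bigr)+4mz .
$$
Since $\varepsilon^2/(8m)\ge10^{-6}m^{-7}$, inequality \eqref{eq:main} follows from \eqref{eq:almost}.
\end{proof}

\begin{remark}\label{rem}
Neither hypothesis can be dropped. By \eqref{eq:penrose} and \eqref{eq:whitney},
$$
\Gamma_H(q)-p^m=-\sum_{A(F)\neq\emptyset}(-q)^{|F|}p^{|A(F)|}.
$$
For fixed $H$ and $q\to0$ this equals $(-1)^gN_gq^{g-1}+O(q^g)$. So if $g$ is even, random graphs violate the bound $t(H,G)\ge\Gamma_H(q)$ for all small $q$.

Next let $H$ be the disjoint union of a triangle and $K_{s,s}$, let $q=8/m^2$, and let $s\to\infty$. The broken triangle contributes $-(1+o(1))q^2$ and the broken $4$-cycles contribute $(2+o(1))q^2$. The other negative terms have total $O(m^3q^4+m^6q^6)=o(q^2)$. Again random graphs violate the bound. Thus the exponent $11$ cannot be replaced by any number smaller than $2$.
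\end{remark}

Let $M_H(p)$ be the least limit point of $t(H,G_n)$ over all sequences of graphs whose edge densities tend to $p$. Theorem~\ref{main} determines $M_H$ at the densities $1-1/r$. Between them, it determines the order of the next term.

\begin{corollary}\label{cor:gap}
Let $H$ have $m$ edges and odd girth value $g$. There are constants $c,C>0$, depending only on $H$, such that for $0<q<10^{-8}m^{-11}$,
$$
c\,q^g\|1/q\|_{\mathbb Z}\le M_H(1-q)-\Gamma_H(q)\le C\,q^g\|1/q\|_{\mathbb Z}.
$$
\end{corollary}
\begin{proof}
The lower bound follows from \eqref{eq:main} and \eqref{eq:integer}.

For the upper bound we use a regular graph of the type considered in~\cite{BDLP}. By approximation, we may assume that $q$ is rational. Write $1/q=k+\rho$, where $k$ is an integer and $0\le\rho<1$. For a suitable $n$, take the complete $k$-partite graph with $k-1$ parts of size $qn$ and one part of size $(1+\rho)qn$. Inside the last part, add a $\rho qn$-regular bipartite graph.

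Then $d=q$ everywhere, so $\sigma=0$. Every open walk of length two lies in the last part, and counting them gives
$$\beta=(1+\rho)\rho(1-\rho)q^3\le2q^3\|1/q\|_{\mathbb Z}.$$
The first sum in \eqref{eq:expansion} vanishes by Lemma~\ref{lem:forest}. By \eqref{eq:w} and Lemma~\ref{lem:upper}(b), the second is at most a constant multiple of $q^{g-3}\beta$.
\end{proof}

Fox and Wei~\cite{FW} proved that if $H$ is a forest or its girth is even, then there is $\delta_H>0$ such that $M_H(p)=p^{e(H)}$ for all $p>1-\delta_H$. Combining this with Theorem~\ref{main} covers all graphs.

\begin{corollary}\label{cor:all}
For every graph $H$ and every sufficiently large integer $r$,
$$
M_H\Bigl(1-\frac1r\Bigr)=\min\Bigl\{\Bigl(1-\frac1r\Bigr)^{e(H)},\ \frac{P_H(r)}{r^{v(H)}}\Bigr\}.
$$
The minimum is the second term if the girth of $H$ is odd, and the first term otherwise.
\end{corollary}

We leave the following questions open.

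\begin{problem}
Does Theorem~\ref{main} hold for all $q<c/m^2$, where $c>0$ is an absolute constant? What is the limit of $(M_H(1-q)-\Gamma_H(q))/q^g$ as $q\to0$ with the fractional part of $1/q$ fixed?
\end{problem}

\section{Exact bound}\label{sec:exact}

Theorem~\ref{main} counts homomorphisms, and it is tight only when $r$ divides $n$. We now count copies of $H$ and remove the divisibility condition. As usual, $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one.

\begin{theorem}\label{thm:exact}
Let $H$ be a graph with $m$ edges whose girth is odd, and let $r>10^8m^{11}$ be an integer. For all sufficiently large $n$, the graph $T_r(n)$ has strictly fewer copies of $H$ than any other graph with $n$ vertices and $e(T_r(n))$ edges.
\end{theorem}
\begin{proof}
Implied constants may depend on $H$ and $r$. Let $T=T_r(n)$ and $v=v(H)$, and let $\inj$ count injective homomorphisms. Suppose that $G$ has the same order and size as $T$, and that $\inj(H,G)\le\inj(H,T)$. We show that $G\cong T$.

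Both graphs have the same value $q=1/r+O(n^{-2})$. Let $\sigma$ and $\beta$ refer to $G$. The corresponding parameters of $T$ are $O(n^{-2})$ and $0$.

By M\"obius inversion, $\inj(H,\cdot)$ equals the number of homomorphisms from $H$ plus a fixed linear combination of the numbers of homomorphisms from graphs with fewer vertices. Applying \eqref{eq:crude} to these smaller graphs, we get
$$
t(H,G)\le t(H,T)+O\bigl((\sigma+\beta)/n\bigr)+O(n^{-3}).
$$
By \eqref{eq:crude} again, $t(H,T)=\Gamma_H(q)+O(n^{-2})$. Theorem~\ref{main} now gives $\sigma+\beta=O(n^{-2})$, and hence
\begin{equation}\label{eq:close}
t(H,G)\le t(H,T)+O(n^{-3}).
\end{equation}

We next show that $G$ differs from a complete $r$-partite graph in $O(1)$ pairs. Let $A_x=\{y:U(x,y)=1\}$. Since $\sum_x(|A_x|-qn)^2=n^3\sigma=O(n)$, every vertex satisfies $|A_x|=n/r+O(\sqrt n)$. Moreover, there are only $n^3\beta=O(n)$ open walks of length two. By Markov's inequality, all but $n/(2r)$ vertices $x$ satisfy $|A_x|=n/r+O(1)$ and lie in $O(1)$ such walks. Call these vertices \emph{typical}. For typical $x$, the set $A_x$ spans $O(1)$ edges of $G$, and $O(1)$ non-edges of $G$ join $A_x$ to its complement. Indeed, each such pair forms an open walk together with $x$.

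Choose typical vertices $x_1,\dots,x_r$ one after another, each outside the sets $A_i\df A_{x_i}$ chosen before it. For $i<j$ we have $x_j\notin A_i$, so $|A_i\cap A_j|=O(1)$. A vertex $y\in A_i\cap A_j$ would have all but $O(1)$ elements of $A_y$ in $A_i\cap A_j$, contradicting $|A_y|=n/r+O(\sqrt n)$. So the sets $A_i$ are disjoint, and they miss only $O(1)$ vertices. A missed vertex $y$ would again have $|A_y|=O(1)$. Thus $A_1,\dots,A_r$ partition $V(G)$.

Let $a$ be the number of edges of $G$ inside the parts, and let $b$ be the number of non-edges between different parts. With $n_1,\dots,n_r$ denoting the part sizes of $T$, put
$$s=\frac12\Bigl(\sum_i|A_i|^2-\sum_in_i^2\Bigr).$$
Then $a$, $b$ and $s$ are nonnegative integers of size $O(1)$. We have $a=b+s$ because $e(G)=e(T)$, and $s=0$ only if the parts differ in size by at most one.

We claim that there are numbers $\lambda_1,\lambda_2,\lambda_3$, depending only on $H$ and $r$, such that every graph with this structure satisfies
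\begin{equation}\label{eq:taylor}
n^2\bigl(t(H,G)-t(H,T)\bigr)=\lambda_1a-\lambda_2b-\lambda_3s+O(1/n).
\end{equation}
The density of $H$ in a complete $r$-partite graph is a symmetric polynomial in the proportions $\xi_1,\dots,\xi_r$ of the parts. By symmetry, its Taylor expansion at $(1/r,\dots,1/r)$ within the hyperplane $\sum\xi_i=1$ has no linear term, and its quadratic term is a multiple of $\sum(\xi_i-1/r)^2$. This accounts for the term $\lambda_3s$. Now change the $a+b$ pairs. Only $O(n^{v-3})$ maps send three or more vertices of $H$ to ends of changed pairs. Any other map is affected only if it sends an edge of $H$ onto a changed pair. So each added edge creates $\lambda_1n^{v-2}+O(n^{v-3})$ homomorphisms, and each deleted edge destroys $\lambda_2n^{v-2}+O(n^{v-3})$ of them. This proves \eqref{eq:taylor}.

To compare the coefficients, let $n'$ be a large multiple of $r$. Consider two graphs of order $n'$ with the above structure, one with $(a,b,s)=(1,1,0)$ and one with $(a,b,s)=(1,0,1)$. Both have edge density exactly $1-1/r$. In both, the edge inside a part lies in $n'/r-O(1)$ open walks of length two. By Theorem~\ref{main}, the left-hand side of \eqref{eq:taylor} is at least a positive constant for both graphs. Hence $\lambda_1>\lambda_2$ and $\lambda_1>\lambda_3$.

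Returning to $G$, we obtain from \eqref{eq:close}, \eqref{eq:taylor} and $a=b+s$ that
$$
(\lambda_1-\lambda_2)\,b+(\lambda_1-\lambda_3)\,s\le O(1/n).
$$
For large $n$ this forces $b=s=0$. Then $a=0$ as well, and $G\cong T$.
\end{proof}

\end{document}
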